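# The expressive power of graphical constraints for linear structural equation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Ommen and Drton showed that the rational constraints of a half-trek identifiable linear structural equation model have multiples represented by labelled trees. We remove the hypothesis on the graph and control the extra factors. Every homogeneous constraint of every mixed graph has a tree representation whose extra factors are single covariances and 3×3 principal minors. These trees describe the algebraic model exactly at every covariance matrix that is not block diagonal. We then characterize the sets that graphical constraints can define, and show that the block-diagonal exception is unavoidable, even for bow-free acyclic graphs. For globally identifiable graphs we construct trees that need no exception.

## 1. Setting and previous results

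Let G be a mixed graph on a set V of n nodes. Bows and directed cycles are allowed. Its model M(G) consists of the matrices

$$\Sigma=(I-\Lambda)^{-T}\,\Omega\,(I-\Lambda)^{-1}.$$

Here Λ is supported on the directed edges, I−Λ is invertible, and Ω is positive definite with off-diagonal support on the bidirected edges. Write ⟨x,y⟩ = xᵀΣy and ε_v = (I−Λ)e_v, so that ω_vw = ⟨ε_v,ε_w⟩.

Let I_G ⊂ ℚ[σ] be the vanishing ideal of M(G), and let X_G be its complex zero set. The ideal is prime. The variety X_G is the Zariski closure of M(G), and it also contains the matrices given by complex parameters.

Throughout, *homogeneous* refers to the grading deg σ_vw = e_v + e_w. The ideal I_G is homogeneous because M(G) is stable under rescaling the variables.

A **graphical constraint** [1] is a bipartite graph whose nodes are labelled by nonempty subsets of V. Its matrix has a row (a,v) for every node a on one side and every v in the label of a. Columns (b,w) come from the other side in the same way. The entry is σ_vw if a and b are adjacent, and 0 otherwise. The matrix must be square, and we identify the constraint with its determinant, up to sign. This determinant is homogeneous. A **tree constraint** is one whose graph is a tree.

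For a family of polynomials in I_G, the irreducible components of its zero set other than X_G are called *spurious*. The family is

- **PD-primary** if every spurious component lies in the zero set of a principal minor;
- **I-primary** if no spurious component contains the identity matrix;
- **exact** if all its positive definite zeros lie in X_G.

The first two notions are those of [1], with embedded components ignored. A PD-primary family is exact and I-primary.

**Previous results.** The main theorem of [1] concerns graphs that satisfy the half-trek criterion (HTC) [2]. For each rational constraint of [3], it gives a tree representing a multiple of the numerator. The extra factors come from recursively defined identification determinants.

The resulting family is PD-primary for ancestral graphs and I-primary for bow-free acyclic graphs [1]. In general it need be neither [4, Example 2]. A census of small models with one constraint found PD-primary trees in all but 17 five-node classes and 3 four-node classes. For those 20 classes no graphical constraint was known [1, Table 1].

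Van Ommen [4] used these constraints to decide algebraic equivalence of bow-free acyclic graphs. Descriptions of other kinds are known for nearly ancestral graphs [5], HTC-identifiable graphs [6], and models parametrized through a birational map of the ambient space [7]. I know of no earlier existence theorem for graphical constraints of arbitrary mixed graphs, and of no proof that an exact family can fail to exist.

## 2. Results

**Theorem 1 (universality).** Let n ≥ 3, let T be any tree with vertex set V, and let f ∈ ℤ[σ] be nonzero and homogeneous. There is a tree constraint, with labels of size at most 3, whose determinant is

$$\pm f\cdot\prod_{vw\in T}\sigma_{vw}^{\,k_{vw}}\cdot\prod_{|L|\in\{1,3\}}(\det\Sigma_{L,L})^{k_L}$$

for some nonnegative integer exponents. If f has a formula of size s, with gates +, −, × and leaves 1 or σ_vw, the constraint can be taken to have O(n²s) nodes.

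Call Σ **connected** if the graph {vw : σ_vw ≠ 0} on V is connected. Otherwise Σ = α⊕β is block diagonal for some *bipartition* V = A⊔B into nonempty sets.

**Corollary 1.** Let G and G′ be arbitrary mixed graphs on V.

(a) Finitely many tree constraints generate an ideal J ⊂ I_G that agrees with I_G locally at every connected matrix with nonzero principal minors. In particular, a connected positive definite matrix satisfies these constraints if and only if it lies in X_G.

(b) I_G = I_G′ if and only if G and G′ satisfy the same tree constraints.

Thus all 20 open classes have nonzero tree constraints. Part (a) improves on [1] even for HTC-identifiable graphs, since the spurious matrices in [4, Example 2] include connected ones.

The next theorem determines what happens at block-diagonal matrices. Let U_V be the set of complex symmetric V×V matrices with nonzero diagonal entries. Call Z ⊂ U_V *closed* if it is the common zero set of homogeneous polynomials with rational coefficients. Call a closed set Z **rectangular** if, for every bipartition A⊔B, the matrices of the form α⊕β in Z make up a finite union of sets Y⊕Y′, with Y ⊂ U_A and Y′ ⊂ U_B closed.

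**Theorem 2 (characterization).** A subset of U_V is the common zero set of a family of graphical constraints if and only if it is rectangular.

**Corollary 2.** The common zero set in U_V of all graphical constraints in I_G is the smallest rectangular set containing X_G ∩ U_V. Let δ be the product of all principal minors. Then G has a PD-primary family of graphical constraints if and only if (X_G ∪ {δ=0}) ∩ U_V is rectangular. This always holds for n ≤ 3.

**Theorem 3 (impossibility).**

(a) There are a four-node graph and an acyclic five-node graph, each with X_G a hypersurface, for which no family of graphical constraints is exact or I-primary.

(b) There is a bow-free acyclic graph on eight nodes for which no family of graphical constraints is exact.

So the off-diagonal factors in Theorem 1 cannot be dropped. The graphs in (a) fall within the census of [1], and they settle two of its open PD-primary cases negatively. Part (b) shows that no algorithm or transformation can produce PD-primary constraints for all bow-free acyclic graphs, although this succeeded for all the five-node ones tested in [1].

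**Theorem 4 (exactness).** If the parametrization of G is injective, then at most n(n−1) tree constraints, constructed directly from G, have exactly M(G) as their set of positive definite zeros.

This extends exactness from ancestral graphs to all globally identifiable graphs.

**Scope and sources of ideas.** Theorem 1 takes a polynomial as input. For a general graph, generators of I_G must first be found, for example by elimination, and I claim no efficient method for that step. Theorem 2 uses arbitrary bipartite graphs, not only trees.

Lemma 1 below abstracts the determinant expansion in [1]. The proof of Theorem 1 uses von Staudt's geometric arithmetic, as Sturmfels and Whiteley [8] did for Cayley factorization. The additional point here is to build a coordinate frame from Σ that degenerates only on the stated factors. Lemma 3 adapts the standard linearization of rational expressions [9, 10]. Theorem 4 follows the recursion over ancestral sets and bidirected components in [11, 12].

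## 3. Trees compute vectors

Let L ⊂ V have m+1 elements. For vectors x₁,…,x_m, define the vector [L; x₁,…,x_m], supported on L, by requiring

$$c^T[L;x_1,\dots,x_m]=\det\big(c_L,(\Sigma x_1)_L,\dots,(\Sigma x_m)_L\big)\quad\text{for all }c.$$

If z and all the x_i are supported on L, then

$$\langle z,[L;x_1,\dots,x_m]\rangle=\det\Sigma_{L,L}\cdot\det\big(z_L,(x_1)_L,\dots,(x_m)_L\big).\tag{1}$$

A rooted labelled tree is *balanced* if every node with label L has |L|−1 children. If such a tree τ has root label L and child subtrees τ₁,…,τ_m, define recursively

$$x(\tau)=[L;x(\tau_1),\dots,x(\tau_m)].$$

A single node labelled {v} gives e_v.

**Lemma 1.** Joining the roots of balanced trees τ and τ′ gives a tree constraint with determinant ±⟨x(τ),x(τ′)⟩. A product of tree constraints is a tree constraint.

*Proof.* Suppose a square matrix has the block form below, with Q of size (k+1)×k. Laplace expansion along the last k+1 rows gives

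$$\det\begin{pmatrix}N&0\\ C&Q\end{pmatrix}=\pm\det\begin{pmatrix}N\\ b\end{pmatrix},\qquad b_j=\det(C_j\mid Q),\tag{2}$$

where C_j is column j of C.

Form the matrix of τ with the nodes of even depth as columns. By balancedness it has one more column than rows. Let M_τ(c) be this matrix with one extra row, which has c_v in column (root, v) and zeros elsewhere. We claim that det M_τ(c) = ±cᵀx(τ), with a sign independent of c.

The claim is clear for a single node. In general, each child subtree τ_i contributes a block Q as in (2). For the column j = (root, l), the matrix (C_j | Q) is M_{τ_i}(Σe_l)ᵀ, up to a fixed reordering. Its determinant is ±(Σx(τ_i))_l by induction. All other C_j vanish. Applying (2) once for each child leaves the determinant that defines cᵀx(τ), which proves the claim.

Now attach τ′ to the root of τ and apply (2) to its block. This gives ±det M_τ(Σx(τ′)), proving the first assertion.

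For the second, join a row node of one tree to a column node of the other. The resulting matrix is block triangular. ∎

Fix a ring R with ℤ[σ] ⊂ R ⊂ ℚ(σ). Call a vector **constructible** if it is a unit of R times some x(τ). Every e_v is constructible, and the operations [L; ·] preserve constructibility. By Lemma 1, the inner product of two constructible vectors is a unit times a tree constraint.

## 4. Proof of Theorem 1

Let R be obtained from ℤ[σ] by inverting the σ_vw with vw ∈ T and all principal minors of orders 1 and 3. Every construction in this section uses labels of size at most 3.

**Intersecting two lines.** Let x, y, z, w be constructible vectors supported on a triple L. Put Δ = det Σ_{L,L} and φ(u) = det(u_L, x_L, y_L). In the coordinates of L we have

$$[L;x,y]=(\Sigma_{L,L}x)\times(\Sigma_{L,L}y),\qquad \Sigma_{L,L}[L;x,y]=\Delta\,(x\times y),$$

the second identity being (1). Hence

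$$[L;[L;x,y],[L;z,w]]=\Delta^2\,(x\times y)\times(z\times w)=\Delta^2\big(\varphi(w)z-\varphi(z)w\big).$$

Therefore

$$\varphi(w)z-\varphi(z)w\ \text{ is constructible.}\tag{3}$$

In (3) we may replace φ by any unit multiple.

**A frame.** Root T at a vertex r. Put t_r = 1, and put t_i = t_jσ_jj/σ_ij when i is a child of j. All the t_i are units. Define

$$b_i=t_ie_i,\qquad g_{ij}=\langle b_i,b_j\rangle=t_it_j\sigma_{ij}.$$

Each g_ii is a unit, and g_ij = g_jj when i is a child of j. For i ≠ j let

$$K_{ij}=\{a\in R:\ b_i-ab_j\text{ is constructible}\}.$$

The following rules hold for distinct i, j, k.

**(i)** *K_ij contains 0 and g_ij/g_jj.*

The vector b_i is constructible, and [{i,j}; b_j] is a unit multiple of g_jj b_i − g_ij b_j.

**(ii)** *If a ∈ K_ij is a unit of R, then a⁻¹ ∈ K_ji.*

Multiply b_i − ab_j by −a⁻¹.

**(iii)** *If a ∈ K_ij and c ∈ K_jk, then ac ∈ K_ik.*

In (3) take x = b_i and y = b_k, so that φ is the coefficient of b_j, up to a unit. With z = b_i − ab_j and w = b_j − cb_k, the result is z + aw = b_i − acb_k.

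**(iv)** *If 1 ∈ K_ij, a ∈ K_ik and c ∈ K_jk, then a−c ∈ K_ik.*

First take x = b_i − b_j and y = b_k, so that φ is the sum of the coefficients of b_i and b_j, up to a unit. With z = b_i − ab_k and w = b_j − cb_k, the result is

$$q=b_i-b_j-(a-c)b_k.$$

Then take x = b_i, y = b_k, z = q and w = b_j. The result is b_i − (a−c)b_k.

**Arithmetic.** By (i) and (ii), 1 belongs to K_ij and K_ji for every edge ij of T. Applying (iii) along paths in T gives 1 ∈ K_ij for all i ≠ j.

Now (iii) gives K_ij ⊂ K_ik and K_jk ⊂ K_ik for all distinct i, j, k. Since n ≥ 3, any ordered pair can be changed into any other by at most three such moves. So all the K_ij are one set K. By (ii)–(iv), K is a subring of R, and it contains the inverse of each unit of R that it contains.

If i is a child of j, then g_jj/g_ii = g_ij/g_ii lies in K, and so does its inverse. Multiplying along T gives g_jj/g_rr ∈ K for all j. By (i), g_ij/g_rr ∈ K for all i and j. Therefore

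$$a:=f\big((g_{ij}/g_{rr})_{i,j}\big)\in K.$$

If f has multidegree (d_v) and total degree d, then

$$a=f\cdot g_{rr}^{-d}\prod_v t_v^{d_v},$$

which is a unit times f.

For distinct i, j, k, equation (1) shows that

$$\big\langle b_i-ab_j,\ [\{i,j,k\};b_i,b_k]\big\rangle$$

is a unit times a. Lemma 1 now gives a tree constraint equal to uf, with u a unit of R.

The polynomials we inverted are irreducible. Hence u = ±h₁/h₂, where h₁ and h₂ are coprime products of them. Each factor of h₂ is a two-node tree constraint. Multiplying by these factors, using Lemma 1, gives the required tree constraint ±h₁f.

**Size.** A tree witnessing 1 ∈ K_ij has O(n) nodes. Each ring operation or inversion therefore uses each input tree once and adds O(n) nodes. Each g_ij/g_rr takes O(n) operations. Finally, h₂ divides f, so it has at most deg f ≤ s factors. The total is O(n²s). ∎

**Proof of Corollary 1.** For n ≤ 2 the ideal I_G is zero or generated by σ₁₂, so assume n ≥ 3.

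(a) Choose finitely many homogeneous integer generators of I_G. Apply Theorem 1 to every generator and every T, and let J be generated by the results. At a matrix as in (a), choose T inside its graph of nonzero entries. The extra factors for this T do not vanish there, so J contains every generator locally.

(b) Suppose G and G′ satisfy the same tree constraints. Each σ_vw is a tree constraint, so the graph H = {vw : σ_vw ∉ I_G} is the same for both. Its connected components are those of G, and also those of G′. Both models are products of the models of these components. It therefore suffices to compare the polynomials supported on one component C.

If |C| ≤ 2, neither ideal contains a nonzero such polynomial. Otherwise choose a spanning tree T of C inside H. A homogeneous integer polynomial f ∈ I_G supported on C gives a tree constraint fh ∈ I_G, so fh ∈ I_G′. No factor of h lies in the prime ideal I_G′. Hence f ∈ I_G′, and by symmetry the ideals agree. The converse is immediate. ∎

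**Remark on separation criteria.** The paper [1] asks for a criterion that decides whether a given graphical constraint holds in a given graph. Let F(y₁,…,y_m) be an arithmetic formula with m ≥ 2. Take V = {0,…,m} and substitute y_i = σ₀ᵢ²/(σ₀₀σᵢᵢ). These elements are algebraically independent, and they lie in K by (i).

The proof above constructs, in polynomial time, a tree constraint equal to a unit times F(y). It holds in the complete bidirected graph exactly when F = 0. So a deterministic polynomial-time criterion, even for trees, would derandomize identity testing for arithmetic formulas.

## 5. Proof of Theorem 2

A *pattern matrix* is a square matrix whose rows and columns are labelled by elements of V, such that an entry with row label v and column label w is 0 or σ_vw. Giving each row and column its own node shows that graphical constraints are exactly the determinants of pattern matrices.

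### Necessity

Evaluate a pattern matrix at α⊕β, and sort its rows and columns according to whether their labels lie in A or B. The matrix becomes block diagonal. If the two blocks are not square, the determinant is zero. In every case,

$$\det M(\alpha\oplus\beta)=p(\alpha)\,q(\beta)\tag{4}$$

for homogeneous integer polynomials p and q, possibly zero.

So the zero set of one graphical constraint is rectangular. Finite intersections of rectangular sets are rectangular. By Hilbert's basis theorem, every family has the same zeros as a finite subfamily.

### Sufficiency

**Lemma 2.** In the definition of a rectangular set Z, the sets Y and Y′ may be chosen rectangular.

*Proof.* For β ∈ U_B, call Z^β = {α ∈ U_A : α⊕β ∈ Z} a fibre of Z, and define Z^α ⊂ U_B likewise. If Z is rectangular, its fibres are closed and only finitely many distinct ones occur.

Conversely, a closed set Z with this property for all bipartitions is rectangular. Indeed, its block-diagonal part for A⊔B is the union of the sets Y⊕Y′, where Y runs over the fibres in U_A and Y′ = ⋂_{α∈Y} Z^α.

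A fibre of a fibre of Z is a fibre of Z. By the criterion just proved, the fibres of a rectangular set are rectangular. So each Y above is rectangular, and so is each Y′, being a finite intersection of fibres. ∎

Fix Σ₀ ∈ U_V. Let D be the set of graphical constraints that do not vanish at Σ₀. It contains every σ_vv and is closed under products.

Let H_vw be the set of rational functions

$$b^TN^{-1}c=-\frac{\det P}{\det N},\qquad P=\begin{pmatrix}0&b^T\\ c&N\end{pmatrix},$$

where P is a pattern matrix with first row labelled v and first column labelled w, and N is invertible at Σ₀. Put O_v = σ_vv⁻¹H_vv.

**Lemma 3.** H_vw is an additive group containing σ_vw. If a ∈ H_uv, a′ ∈ H_vw and d ∈ H_vv with d(Σ₀) ≠ 0, then aa′/d ∈ H_uw. Consequently O_v is a ring, and every element of O_v that is nonzero at Σ₀ is invertible in O_v. In particular ℚ ⊂ O_v.

*Proof.* Taking b = N = σ_vv and c = σ_vw gives σ_vw. Direct sums of the matrices N give closure under addition.

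Represent a, a′, d by triples (b_i, N_i, c_i) for i = 1, 2, 3 respectively, and consider

$$P=\begin{pmatrix}0&0&b_1^T&0&0\\0&0&0&b_2^T&b_3^T\\0&c_1&N_1&0&0\\c_2&0&0&N_2&0\\0&c_3&0&0&N_3\end{pmatrix}.$$

This is a pattern matrix with first two rows labelled u, v and first two columns labelled w, v. Let N be P without its first row and column. Taking Schur complements of the N_i gives

$$\det P=-aa'\prod_i\det N_i,\qquad \det N=-d\prod_i\det N_i.$$

So −aa′/d ∈ H_uw. The case w = v, a′ = d = σ_vv gives closure under negation, and hence aa′/d ∈ H_uw.

For u = v = w, the choice d = σ_vv gives products in O_v, and the choice a = a′ = σ_vv gives inverses. ∎

Let R₀ be the part of multidegree zero in ℚ[σ][σ_vv⁻¹ : v ∈ V]. Let O be the ring generated by R₀ and all the O_v. Then

$$O\subset D^{-1}\mathbb Q[\sigma].\tag{5}$$

Put ρ²_vw = σ_vw²/(σ_vvσ_ww), which lies in R₀ and, by Lemma 3, in O_v. For a tree T on V, put w_T = ∏_{vw∈T} ρ²_vw. The common zeros of all the w_T in U_V are exactly the disconnected matrices.

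**Lemma 4.** w_T·O ⊂ O_r for every T and every r ∈ V.

*Proof.* It suffices to treat w_T·m·∏_v a_v, where m is a Laurent monomial in R₀ and a_v ∈ O_v.

The off-diagonal factors of w_T·m form a connected multigraph on V. All its vertex degrees are even, because the monomial has multidegree zero. It therefore has an Euler tour r = v₀, v₁, …, v_k = r, which visits every vertex. A monomial of multidegree zero is determined by its off-diagonal factors, so

$$w_T\,m=\prod_{i=1}^k\frac{\sigma_{v_{i-1}v_i}}{\sigma_{v_{i-1}v_{i-1}}}.$$

By Lemma 3, multiplication by σ_uv/σ_uu maps H_ru into H_rv, and multiplication by a_v maps H_rv into itself. Start from σ_rr ∈ H_rr and follow the tour, multiplying by a_v at the first visit to v. The result is σ_rr·w_T·m·∏a_v, and it lies in H_rr. ∎

For a closed set Z, let 𝔞(Z) ⊂ R₀ be its vanishing ideal. A homogeneous f of multidegree (d_v) has the same zeros in U_V as f²/∏σ_vv^{d_v} ∈ R₀. So 𝔞(Z) has zero set Z. Also, if an ideal 𝔟 ⊂ R₀ has zero set Z, then 𝔞(Z) = √𝔟. This follows from the Nullstellensatz by taking parts of multidegree zero.

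**Claim.** If Z is rectangular and Σ₀ ∉ Z, then 𝔞(Z)O = O.

The claim implies the theorem. Write 1 as an element of 𝔞(Z)O and clear denominators using (5). This gives an element of D that vanishes on Z. So every point outside Z is excluded by a graphical constraint vanishing on Z.

*Proof of the claim.* We use induction on n.

Suppose first that Σ₀ is connected, which includes the case n = 1. Choose F ∈ 𝔞(Z) and T with F(Σ₀) ≠ 0 and w_T(Σ₀) ≠ 0. By Lemmas 3 and 4, w_T·F is a unit of O, and we are done.

Now suppose that Σ₀ is disconnected, and let Z′ be the set of disconnected matrices in Z. By Lemma 2, Z′ is a finite union of sets Y⊕Y′ with Y and Y′ rectangular, taken over the various bipartitions A⊔B. Each of these sets satisfies 𝔞(Y⊕Y′)O = O, for one of two reasons.

- If σ_ab(Σ₀) ≠ 0 for some a ∈ A and b ∈ B, then ρ²_ab is a unit of O that vanishes on Y⊕Y′.
- Otherwise Σ₀ = α₀⊕β₀, with α₀ ∉ Y or β₀ ∉ Y′. Say α₀ ∉ Y. Apply the induction hypothesis to Y and α₀. The ring built from (A, α₀) is contained in O, and 𝔞(Y) ⊂ 𝔞(Y⊕Y′).

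The product of these finitely many ideals lies in 𝔞(Z′), so 𝔞(Z′)O = O. The ideal 𝔞(Z′) is the radical of 𝔞(Z) + (w_T : T), so the latter ideal also generates O. Thus

$$1=F+\sum_T w_Th_T,\qquad F\in\mathfrak a(Z)O,\quad h_T\in O.$$

By Lemma 4, F = 1 − ∑ w_T h_T lies in O_r. Since Σ₀ is disconnected, F(Σ₀) = 1. By Lemma 3, F is a unit. This proves the claim and Theorem 2. ∎

**Proof of Corollary 2.** The first statement is immediate from Theorem 2.

Multiplying the members of a PD-primary family by δ gives graphical constraints with zero set X_G ∪ {δ=0}, so this set meets U_V in a rectangular set. Conversely, suppose graphical constraints define this set within U_V. They vanish on M(G), and all their zeros lie in X_G ∪ {δ=0}. So they form a PD-primary family.

For n ≤ 3, every bipartition has a singleton side {b}. A homogeneous polynomial then restricts to a power of σ_bb times a homogeneous polynomial in the other block. Hence every closed set is rectangular. ∎

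## 6. Proof of Theorem 3

By (4), a graphical constraint cannot express a relation that couples two diagonal blocks. We construct models that impose such relations.

Let E = {12, 23, 34, 14, 13}, a four-cycle with a chord. In each example V = A⊔B contains nodes 1, 2, 3, 4 with the following properties.

- Each i ∈ {1,2,3,4} has exactly one parent, on the other side of the bipartition. We write {i, pa(i)} = {a_i, b_i} with a_i ∈ A and b_i ∈ B.
- No pair in E is joined by a bidirected edge.

**Lemma 5.** Let Σ = α⊕β have σ_{a_i a_j} ≠ 0 and σ_{b_i b_j} ≠ 0 for all ij ∈ E. Put c_ij = −σ_{a_i a_j}/σ_{b_i b_j}. If Σ ∈ X_G, then

$$c_{12}c_{34}=c_{23}c_{14}.\tag{6}$$

Conversely, if (6) holds, there are nonzero complex numbers μ_i such that the vectors e_{a_i} + μ_i e_{b_i} are orthogonal for all pairs in E.

*Proof.* Consider the equations

$$\langle s_ie_{a_i}+t_ie_{b_i},\ s_je_{a_j}+t_je_{b_j}\rangle=0\qquad(ij\in E)$$

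in the unknowns (s_i : t_i) ∈ ℙ¹. The set of Σ for which they have a solution is Zariski closed, because (ℙ¹)⁴ is projective. The vectors ε_i show that this set contains M(G). So it contains X_G.

At α⊕β the equations read t_i t_j = c_ij s_i s_j. If s_i = 0, then t_j = 0 at every neighbour j of i in E. If t_i = 0, then s_j = 0 at every neighbour. A zero coordinate would therefore give a proper two-colouring of the connected graph E, which contains a triangle. So no coordinate is zero, and μ_i = t_i/s_i satisfies μ_iμ_j = c_ij. This gives (6).

Conversely, choose μ₁ with μ₁² = c₁₂c₁₃/c₂₃, and put μ_j = c₁ⱼ/μ₁ for j = 2, 3, 4. This solves four of the equations, and (6) gives the fifth. ∎

### Four nodes

Let G₁ have the edges

$$1\to2\to3\to4\to1,\qquad 2\leftrightarrow4.$$

Take A = {1,3} and B = {2,4}, so that (a_i) = (1,1,3,3) and (b_i) = (4,2,2,4). Consider block-diagonal matrices with unit diagonal, and write x = σ₁₃ and y = σ₂₄. Condition (6) is x²y² = 1.

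Let ι = √−1. If y = 1/x, the vectors

$$\varepsilon_1=e_1+\iota xe_4,\quad \varepsilon_2=e_2-\iota e_1,\quad \varepsilon_3=e_3+\iota xe_2,\quad \varepsilon_4=e_4-\iota e_3$$

are orthogonal for all pairs in E. They are the columns of a matrix I−Λ with determinant 1−x². So the matrix with y = 1/x lies in X_{G₁} for all x ≠ 0, ±1.

By (4), a graphical constraint in I_{G₁} restricts to p(x)q(y). Since p(x)q(1/x) vanishes identically, p = 0 or q = 0. The constraint therefore vanishes for all x and y.

These matrices form an irreducible set containing the identity. By Lemma 5, those with 0 < x, y < 1 are positive definite matrices outside X_{G₁}. Hence no family is exact or I-primary.

The differential of the parametrization at (Λ,Ω) = (0,I) is dΩ + dΛ + dΛᵀ, which is injective. So X_{G₁} has dimension 9 and is a hypersurface.

### Five nodes, acyclic

Let G₂ have the edges

$$0\to1\to2\to3\to4,\qquad 2\leftrightarrow4,\qquad 0\leftrightarrow i\quad(i=1,2,3,4).$$

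Take A = {1,3} and B = {0,2,4}, so that (a_i) = (1,1,3,3) and (b_i) = (0,2,2,4). For block-diagonal matrices with unit diagonal, condition (6) is

$$\sigma_{04}=\sigma_{13}^2\,\sigma_{02}\,\sigma_{24}.$$

The graph is acyclic, and the pairs in E are the only ones without a bidirected edge. By Lemma 5, such a matrix with these four entries nonzero lies in X_{G₂} if and only if the equation holds.

A graphical constraint in I_{G₂} restricts to p(σ₁₃)q(σ₀₂,σ₂₄,σ₀₄), where p(x)q(y,z,x²yz) vanishes identically. Since y, z and x²yz are algebraically independent, p = 0 or q = 0. So the constraint vanishes on all block-diagonal matrices with unit diagonal. As before, no family is exact or I-primary.

To find the dimension, take all 14 parameters positive and write λ_i = λ_{i−1,i}. A tangent vector with dΣ = 0 satisfies

$$\langle e_{i-1},\varepsilon_j\rangle\,d\lambda_i+\langle e_{j-1},\varepsilon_i\rangle\,d\lambda_j=0\qquad(ij\in E).$$

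All the coefficients are positive, because of the bidirected edges at 0. The triangle in E forces dλ₁ = dλ₂ = dλ₃ = 0. Then dλ₄ = 0 and dΩ = 0. So X_{G₂} has dimension 14 and is a hypersurface.

### Eight nodes, bow-free and acyclic

Let G₃ have the directed edges

$$5\to6,\quad 6\to7,\quad 6\to8,\quad 7\to1,\quad 7\to2,\quad 8\to3,\quad 8\to4.$$

Put a bidirected edge on every pair except these seven and the five in E. Take A = {1,2,3,4} and B = {5,6,7,8}, so that a_i = i and (b_i) = (7,7,8,8).

For −1 < s < 1, let α(s) have diagonal entries 20, entries −6 on the pairs 12 and 34, and entries −(5+s) on the other four pairs. It is positive definite by diagonal dominance. For −1 < t < 1, let

$$\beta(t)=\begin{pmatrix}1&1&1&1\\1&2&3&3\\1&3&6&5+t\\1&3&5+t&6\end{pmatrix}.$$

Its leading 2×2 block is positive definite. The Schur complement of that block has diagonal entries 1 and off-diagonal entry t. So β(t) is positive definite.

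Define Λ by

$$\varepsilon_5=e_5,\quad \varepsilon_6=e_6-e_5,\quad \varepsilon_7=e_7-2e_6,\quad \varepsilon_8=e_8-2e_6,\quad \varepsilon_i=e_i-e_{b_i}\ \ (i\le4).$$

At α(t)⊕β(t), all twelve required inner products vanish:

- ⟨ε₅,ε₆⟩ = 1 − 1 = 0;
- ⟨ε₆,ε₇⟩ = ⟨ε₆,ε₈⟩ = (3−1) − 2(2−1) = 0;
- ⟨ε_i,ε_{b_i}⟩ = −(6 − 2·3) = 0 for i ≤ 4;
- ⟨ε_i,ε_j⟩ = σ_ij + σ_{b_i b_j} = 0 for ij ∈ E.

Hence α(t)⊕β(t) ∈ M(G₃).

By (4), a graphical constraint in I_{G₃} has the form p(s)q(t) at α(s)⊕β(t). Since p(t)q(t) vanishes on an interval, the constraint vanishes for all s and t.

However, c₁₂ = c₃₄ = 1 and c₂₃ = c₁₄ = (5+s)/(5+t). By Lemma 5, the positive definite matrix α(s)⊕β(t) lies outside X_{G₃} whenever s ≠ t. So no family is exact. ∎

## 7. Proof of Theorem 4

We use the theorem of Drton, Foygel and Sullivant [13]. The parametrization is injective if and only if G is acyclic and no induced subgraph G_S with |S| ≥ 2 has both of the following: a connected bidirected part, and a node that every other node of S reaches by a directed path in G_S.

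Order V topologically. Let R consist of the fractions of integer polynomials whose denominator has no positive definite zero. An element of R with no positive definite zero is a unit. We use constructibility over this ring, with labels of any size.

Equation (1) with L = V gives the following fact.

> (∗) If n constructible vectors form a basis at every positive definite Σ, then the dual basis with respect to ⟨·,·⟩ is constructible.

In particular, the dual basis (e_v*) of the standard basis is constructible, and ⟨e_v*, z⟩ = z_v.

Call a vector *w-monic* if it lies in e_w + span{e_u : u < w}. Each ε_w is w-monic. Put W_S = span{ε_w : w ∈ S}.

Call S **resolved** if there are constructible w-monic vectors x_w, for w ∈ S, that span W_S when evaluated at Σ(Λ,Ω), for all parameters (Λ,Ω). The set V is resolved by the e_w.

Given a resolved set S, put x_w = e_w for w ∉ S. The x_w then form a unitriangular basis, and its dual basis (x_w*) is constructible by (∗).

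**Step 1. Every bidirected component S′ of G_S is resolved.**

For w ∈ S′, let P = {u ∈ S : u ≤ w} and consider the family

$$\{x_u:u\in P\}\ \cup\ \{x_u^*:u\notin P\}.$$

At every positive definite Σ, its two parts span orthogonal complements. So it is a basis.

The dual vector of x_w in this basis lies in span{x_u : u ∈ P} and is orthogonal to x_u for u ∈ P∖{w}. Its x_w-coefficient has no positive definite zero, since otherwise a nonzero vector would be orthogonal to itself. Dividing by this coefficient gives a constructible w-monic vector.

On the model, triangularity shows that the x_u and the ε_u have the same span over P, and also over P∖{w}. Our vector is therefore ε_w minus its orthogonal projection onto W_{P∖{w}}. Since W_{S′} is orthogonal to W_{S∖S′}, it lies in W_{S′}. These |S′| independent vectors resolve S′.

**Step 2. If S′ ⊂ S receives no directed edge from S∖S′, then S′ is resolved.**

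Consider the family

$$\{e_u^*:u\in S\}\ \cup\ \{x_u^*:u\notin S\}.$$

A vector orthogonal to all its members lies in span{x_u : u ∈ S} and has zero S-coordinates. By triangularity it is zero, so the family is a basis.

For w ∈ S′, the dual vector of e_w* is the unique vector in span{x_u : u ∈ S} whose S-coordinates are those of e_w. It is constructible and w-monic.

On the model, W_{S′} projects isomorphically onto the S′-coordinates, and its vectors vanish on S∖S′. By uniqueness, our vector lies in W_{S′}. These vectors resolve S′.

**Conclusion.** Fix v and start from S = V. Alternately replace S by the set of ancestors of v in G_S, including v, and by the bidirected component of v in G_S. Each new set is resolved. By [13], the process can stabilize only at {v}. So there is a constructible v-monic vector u_v that equals ε_v on the model.

Impose the equations

- ⟨e_w*, u_v⟩ = 0 whenever w < v and w → v is not an edge;
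- ⟨u_w, u_v⟩ = 0 whenever w < v and w ↔ v is not an edge.

There are at most n(n−1) of them. By Lemma 1, each has the same positive definite zeros as a tree constraint. They all hold on M(G).

Conversely, suppose a positive definite Σ satisfies them. By the first group, the vectors u_v(Σ) are the columns of a matrix I−Λ with Λ supported on the directed edges. By the second group, the positive definite matrix (I−Λ)ᵀΣ(I−Λ) has its off-diagonal support on the bidirected edges. Hence Σ ∈ M(G). ∎
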